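\documentclass{amsproc}
\usepackage{amssymb, amsmath}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{point}[theorem]{}

\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\Arrows{\mathit{Arrows}}
\def\Spaces{\mathit{Spaces}}
\def\ra{\rightarrow}
\def\la{\leftarrow}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Homotopy pull-back squares beyond localization}
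\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all properties of maps for which Puppe's theorem holds, that is, which pass from the transition functions of a family of spaces to the inclusion of a member into the homotopy fiber. They are characterized by four elementary closure conditions. This describes all distinguished classes of squares in the sense of Chach\'olski, Pitsch, and Scherer, and we answer both of their questions. Such a class splits into blocks, and a block generated by a set is classified by a rigid class of maps into a single space, its core. Bousfield localizations and the closed classes of Dror Farjoun are two special cases, but there are others. Transition functions need not satisfy the two out of three property, although they do for maps of connected spaces ending in an $H$-space. We also construct, in ZFC, a block without a core.
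\end{abstract}

\maketitle

\section{Introduction}

A map of spaces often comes to us as a family: we know its members and the transition functions between them, and we want to know its homotopy fiber. Many theorems say that a property of the transition functions passes to the inclusion of a member into the homotopy fiber. For weak equivalences this is Puppe's theorem \cite{Puppe}, or Quillen's Theorem~B \cite{Quillen}. For homology isomorphisms it is the heart of the group completion theorem of McDuff and Segal \cite{MS}. There are versions for acyclic maps, due to Randal-Williams \cite{RW} and Miller--Palmer \cite{MP}, and for maps between spaces in a closed class, due to Dror Farjoun \cite{DF} and Chach\'olski \cite{Cha}. Chach\'olski, Pitsch, and Scherer \cite{CPS} proved it for the equivalences of any Bousfield localization $L_u$.

In this paper we find all properties for which such a theorem is true. As in \cite{CPS} we use the category $\Arrows$, whose objects are maps of spaces and whose morphisms are commutative squares. All colimits and fibers are meant in the homotopical sense.

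\begin{definition}\label{def puppe}
Let $T$ be a class of maps containing the equivalences. A morphism $f\ra g$ in $\Arrows$ is a \emph{$T$-pull-back} if all the maps it induces from fibers of $f$ to fibers of $g$ are in $T$. We call $T$ a \emph{Puppe class} if, whenever $F:I\ra\Arrows$ sends every morphism of a small category $I$ to a $T$-pull-back, each $F(i)\ra\colim_I F$ is a $T$-pull-back.
\end{definition}

\noindent\ref{thm puppe} \textsc{Theorem}.
{\it A class $T$ containing the equivalences is a Puppe class if and only if it satisfies the following conditions.
\begin{enumerate}
\item[(P1)] It is closed under composition.
\item[(P2)] If $A\ra B$ and $A\ra C$ are both in $T$, then so is $B\ra B\amalg_A C$.
\item[(P3)] If $A\ra B$ is in $T$, then so is its codiagonal $B\amalg_A B\ra B$.
\item[(P4)] If all maps in a well-ordered chain $X_0\ra X_1\ra\cdots$ are in $T$, then so is $X_0\ra\colim X_\alpha$.
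\end{enumerate}}

\medskip

No cancellation property is needed, and push-outs along arbitrary maps play no role. Each class of maps mentioned above satisfies these conditions.

Recall from \cite{CPS} that a class $\C$ of morphisms in $\Arrows$ is \emph{distinguished} if it contains the weak equivalences, is invariant under them, contains $\phi$ whenever it contains $\psi$ and $\psi\phi$, and has the colimit property of Definition~\ref{def puppe}. Its \emph{transition functions} are the maps $A\ra B$ for which $(A\ra *)\ra(B\ra *)$ lies in $\C$. Question~9.2 of \cite{CPS} asks which classes of maps give rise to distinguished classes. The answer, Corollary~\ref{cor distinguished}, is that one must add to (P1)--(P4) the single condition
\begin{enumerate}
\item[(P5)] {\it If $g$ and $gf$ are in $T$, then so is $f$.}
\end{enumerate}
We call a Puppe class satisfying (P5) a \emph{transition class}.

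Our second result describes their structure. The maps of a transition class form a category, whose connected components we call \emph{blocks}. A space $Z$ is a \emph{core} if the functor $T(-,Z)$ of spaces of $T$-maps into $Z$ inverts all maps in $T$.

\medskip

\noindent\ref{thm core} \textsc{Theorem}.
{\it Every block generated by a set has a core. The blocks with core $Z$ correspond bijectively to the rigid classes over $Z$.}

\medskip

A rigid class is a class of spaces over $Z$, closed under contractible colimits, in which the structure map of each member is unique up to a unique self-equivalence of $Z$ (Definition~\ref{def rigid}). Families with members in such a block are classified by $B\aut(Z)$. For $L_u$-equivalences the core of $X$ is $L_uX$. The blocks of connected spaces with core a point are exactly Dror Farjoun's closed classes. So localization and cellularity are two instances of one structure.

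Question~9.1 of \cite{CPS} asks whether transition functions always (A) contain the weak equivalences, (B) satisfy two out of three, and (C) are closed under colimits in $\Arrows$. Property (A) holds by definition. Sections~\ref{sec two} and~\ref{sec exotic} settle the other two.

\begin{theorem}\label{thm answers}
{\rm(1)} For transition classes, {\rm(C)} implies {\rm(B)}, but {\rm(C)} can fail.

{\rm(2)} Let $f:X\ra Y$ and $g:Y\ra Z$ be maps of connected spaces, with $Z$ an $H$-space. Any Puppe class containing $f$ and $gf$ contains $g$.

{\rm(3)} Property {\rm(B)} can fail: there is a transition class containing the inclusion $B\Sigma_3\ra B\Sigma_4$, but not its retraction.

{\rm(4)} There is a transition class with a block that has no core.
\end{theorem}

Several of our tools are classical. The use of codiagonals in the small object argument is as in Bousfield \cite{Bou}. Lemma~\ref{lemma cells}(2) is a homotopical form of Par\'e's description of simply connected limits \cite{Pare}. Cores are what category theorists call poly-terminal objects. Vok\v{r}\'inek \cite{Vok} studied fibrations up to a class of equivalences and, under an additional hypothesis, classified them by the self-equivalences of a localization of the fiber; Corollary~\ref{cor families} is the analogue for distinguished classes. Sufficient conditions for theorems of Puppe type for sheaves of spaces appear in \cite{ABFJ} and \cite{MN}.

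\section{Contractible colimits}

\begin{point}
We work in the $\infty$-category $\Spaces$ and refer to \cite{HTT} for generalities. Diagrams indexed by ordinary categories can be rectified, so this agrees with the simplicial setting of \cite{CPS}. A class of maps is always assumed to be invariant under equivalences in $\Arrows$. We write $T(X,Y)$ for the union of the components of $\map(X,Y)$ that lie in $T$.

A \emph{$T$-diagram} is a functor that sends every morphism into $T$. The \emph{legs} of a diagram $F$ are the maps $F(i)\ra\colim F$. A \emph{span} is a diagram $B\la A\ra C$, and a \emph{chain} is a diagram indexed by a non-zero limit ordinal. A small $\infty$-category $I$ is \emph{contractible} if its classifying space $|I|$ is. Colimits over such an $I$ in an under-category are computed in the ambient category.
\end{point}

\begin{point}\label{pt whitehead}
Write $\nabla f:B\amalg_AB\ra B$ for the codiagonal of $f:A\ra B$, and $\nabla^nf$ for its iterates, with $\nabla^0f=f$. A contravariant functor to spaces that takes these push-outs to pull-backs takes $\nabla^nf$ to the $n$-th diagonal of the image of $f$. We shall use Whitehead's theorem in the following form: a map of spaces is an equivalence if it and all its iterated diagonals are surjective on components.
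\end{point}

In the rest of this section $T$ contains the equivalences and satisfies (P1)--(P4).

\begin{lemma}\label{lemma cocone}
Let $F$ be a $T$-diagram which is a span or a chain.

{\rm(1)} The legs of $F$ are in $T$.

{\rm(2)} A map $\colim F\ra Y$ is in $T$ if its composites with all legs are in $T$.
\end{lemma}

\begin{proof}
Part (1) follows from (P1) and (P2) for spans, and from (P4), applied to tails, for chains. For (2), consider first a span $B\la A\ra C$. The map to $Y$ factors as
\[
B\amalg_AC\ra Y\amalg_AC\ra Y\amalg_AY\ra Y.
\]
The first map is the push-out of $B\ra Y$ along $B\ra B\amalg_AC$, and the second is the push-out of $C\ra Y$ along $C\ra Y\amalg_AC$. Both are in $T$ by (P2). The third is in $T$ by (P3).

Now let $(X_\alpha)$ be a chain with colimit $X$, and put $P_\alpha=X\amalg_{X_\alpha}Y$. By (1) the maps $X\ra P_\alpha$ and $Y\ra P_\alpha$ are in $T$. By the case of spans, so are the maps $P_\alpha\ra P_\beta$. The colimit of the chain $(P_\alpha)$ is $Y$. Hence $X\ra P_0\ra Y$ is in $T$.
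\end{proof}

For a small $\infty$-category $I$, let $\W(I)$ be the smallest full subcategory of presheaves of spaces on $I$ that contains the representables $y(i)$ and is closed under colimits of spans and chains. A functor $F:I\ra\Spaces$ extends to a colimit preserving functor $F_!$ on presheaves, and $F_!(*)=\colim F$.

\begin{lemma}\label{lemma cells}
{\rm(1)} If $F$ is a $T$-diagram, then $F_!$ sends every map in $\W(I)$ into $T$.

{\rm(2)} If $I$ is contractible, then the terminal presheaf belongs to $\W(I)$.
\end{lemma}

\begin{proof}
(1) Let $\W_0$ consist of the representables. Obtain $\W_{\gamma+1}$ from $\W_\gamma$ by adding the colimits of its spans and chains, and take unions at limit ordinals. We show by induction on $\gamma$ that all maps in $\W_\gamma$ are sent into $T$. Only the successor step needs an argument.

Fix $W\in\W_{\gamma+1}$. Colimits of presheaves are computed objectwise. So a map $y(i)\ra W$ either lies in $\W_\gamma$ or factors through a leg of a span or chain in $\W_\gamma$. By Lemma~\ref{lemma cocone}(1) it is sent into $T$. We now use induction on $\delta\leq\gamma+1$ to show that every map $V\ra W$ with $V\in\W_\delta$ is sent into $T$. If $V$ is the colimit of a span or chain in an earlier stage, then $F_!$ turns this diagram into a $T$-diagram, and it sends the maps from its terms to $W$ into $T$. Lemma~\ref{lemma cocone}(2) applies.

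(2) Let $\Sigma$ be the set of maps $\nabla^ny(\alpha)$, for $n\geq0$ and $\alpha$ a morphism of $I$. Their domains and ranges are compact and belong to $\W(I)$. Run the small object argument for $\Sigma$ on a representable, attaching one cell at a time. The result is a presheaf $W\in\W(I)$ with the extension property for all maps in $\Sigma$. By \ref{pt whitehead}, $W$ sends all morphisms of $I$ to equivalences. As $I$ is contractible, $W$ is constant, with value $\colim W$. But every object of $\W(I)$ has contractible colimit, since this holds for representables and is preserved by spans and chains.
\end{proof}

\begin{proposition}\label{prop contractible}
Let $F$ be a $T$-diagram indexed by a contractible $I$. Its legs are in $T$, and for every space $Y$,
\[
T(\colim F,Y)\simeq{\lim}_{i}\,T(F(i),Y).
\]
\end{proposition}

\begin{proof}
The legs are the images under $F_!$ of the maps $y(i)\ra *$, so Lemma~\ref{lemma cells} gives the first claim. For the second, we must show that $\colim F\ra Y$ is in $T$ when its composites with all legs are. Such a map extends $F$ to a $T$-diagram on the cone $I^{\triangleright}$. Left Kan extension along $I\subset I^{\triangleright}$ preserves representables and colimits, so it carries the terminal presheaf on $I$ to an object $V$ of $\W(I^{\triangleright})$. Apply Lemma~\ref{lemma cells}(1) to the map from $V$ to the presheaf represented by the cone point.
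\end{proof}

\section{Puppe classes}

\begin{theorem}\label{thm puppe}
For a class $T$ containing the equivalences the following are equivalent:
\begin{enumerate}
\item[(a)] $T$ is a Puppe class;
\item[(b)] the legs of every $T$-diagram indexed by an ordinary contractible category are in $T$;
\item[(c)] $T$ satisfies {\rm(P1)--(P4)}.
\end{enumerate}
In this case the property in Definition~\ref{def puppe} holds for all small $\infty$-categories $I$.
\end{theorem}

\begin{proof}
To see that (a) implies (b), apply Definition~\ref{def puppe} to the maps $F(i)\ra *$. Their colimit is $\colim F\ra|I|$, and $|I|$ is contractible.

Assume (b). Conditions (P2) and (P4) are special cases of it. Condition (P1) follows from the zigzag $A\ra B=B\ra C$, with the identity pointing to the left, as in \cite[Proposition~6.1]{CPS}. To prove (P3), let $f:A\ra B$ be in $T$. For a space $K$, let $B\otimes_AK$ be the colimit in spaces under $A$ of the constant $K$-diagram with value $f$. This construction preserves colimits in $K$. Let $\mathcal I$ be the category of finite sets and injections. It is contractible, since it has an initial object. By (P1), (P2), and induction on cardinality, $S\mapsto B\otimes_AS$ is a $T$-diagram on $\mathcal I$. The functor $S\mapsto S$ on $\mathcal I$ is corepresented by a singleton, so its colimit is a point. Therefore
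\[
\colim_{S\in\mathcal I}\,B\otimes_AS\simeq B\otimes_A*=B .
\]
The leg at a set with two elements is $\nabla f$. Thus (c) holds.

Assume (c). Let $I$ be a small $\infty$-category and let $F:I\ra\Arrows$ send all morphisms to $T$-pull-backs. Write $F(i):E_i\ra B_i$, and let $E\ra B$ be the colimit. Let $J$ be the $\infty$-category of pairs $(i,b)$ with $b\in B_i$, that is, the Grothendieck construction of $i\mapsto B_i$. The functor $\Phi$ that sends $(i,b)$ to the fiber of $F(i)$ over $b$ is a $T$-diagram, and $E\ra B$ is the map $\colim_J\Phi\ra\colim_J*$.

Fix $x\in B$. For $j\in J$ let $P(j)$ be the space of paths in $B$ from the image of $j$ to $x$, and let $J_x\ra J$ be the Grothendieck construction of $P$. Colimits of spaces are stable under base change. Hence the fiber of $E\ra B$ over $x$ is
\[
\colim_J(\Phi\times P)\simeq\colim_{J_x}\Phi .
\]
The same formula for the identity of $B$ shows that $J_x$ is contractible. If $x$ is the image of $b\in B_i$, then the map from $\Phi(i,b)$ to the fiber over $x$ is a leg of this colimit. It is in $T$ by Proposition~\ref{prop contractible}.
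\end{proof}

Taking $I$ with one object gives the form used in group completion theorems: if a topological monoid $M$ acts on $X$ by maps in a Puppe class, then the map from $X$ to the fiber of $X_{hM}\ra BM$ is in that class.

\begin{corollary}\label{cor distinguished}
Let $T$ be a class of maps. The squares that induce maps in $T$ on all fibers form a distinguished class if and only if $T$ contains the equivalences and satisfies {\rm(P1)--(P5)}. This is a bijection between transition classes and distinguished classes.
\end{corollary}

\begin{proof}
The class $T$ is recovered from the squares $(A\ra *)\ra(B\ra *)$. Our class of squares is always invariant under weak equivalences. It contains them exactly when $T$ contains the equivalences. Its cancellation property can be tested on fibers, and there it is (P5). The colimit property is handled by Theorem~\ref{thm puppe}. Finally, by \cite[Corollary~6.4]{CPS}, a square belongs to a distinguished class if and only if all maps it induces on fibers are transition functions. So every distinguished class arises in this way.
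\end{proof}

\begin{corollary}\label{cor saturated}
A class that contains the equivalences and is closed under composition and under colimits in $\Arrows$ is a Puppe class.
\end{corollary}

\begin{proof}
The map in (P2) is the push-out in $\Arrows$ of $\mathrm{id}_B\la\mathrm{id}_A\ra(A\ra C)$. The map $\nabla f$ is the push-out of $\mathrm{id}_B\la f\ra\mathrm{id}_B$. The map in (P4) is the colimit of the maps $X_0\ra X_\alpha$.
\end{proof}

This covers $L_u$-equivalences, with no appeal to fiberwise localization. It also covers acyclic maps, $n$-connected maps, and maps whose relative homology vanishes in degrees at most $n$.

\begin{example}
Condition (P3) cannot be dropped. The maps that are injective on rational homology satisfy (P1), (P2), (P4), and (P5). They include $*\ra S^2$, but not its codiagonal $S^2\vee S^2\ra S^2$.
\end{example}

\section{Blocks and cores}

\begin{point}
Let $T$ be a transition class. The spaces and the maps in $T$ form a subcategory of $\Spaces$, and the \emph{blocks} of $T$ are its connected components. Each of the conditions (P1)--(P5) concerns a connected diagram. So blocks can be chosen independently: any collection of pairwise disjoint blocks, possibly of different classes, becomes a transition class once all equivalences are added. It is therefore enough to describe single blocks.

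A block is \emph{generated by a set} if there is a set $U\subset T$ such that every transition class containing $U$ contains all maps of the block. In particular this holds for all blocks of the smallest transition class containing a given set of maps.
\end{point}

Recall that $Z$ is a \emph{core} if $T(-,Z)$ sends all maps in $T$ to equivalences. We write $\aut(Z)$ for the space of self-equivalences of $Z$.

\begin{lemma}\label{lemma core}
Let $Z$ be a core. Then $T(Z,Z)=\aut(Z)$. Every space $X$ in the block of $Z$ has a map $X\ra Z$ in $T$, and any such map induces an equivalence $\aut(Z)\simeq T(X,Z)$. A block has at most one core, up to equivalence.
\end{lemma}

\begin{proof}
Precomposition with any $h\in T(Z,Z)$ is a self-equivalence of $T(Z,Z)$. So every element of the monoid $\pi_0T(Z,Z)$ has a left inverse, and this monoid is a group. The functor $T(-,Z)$ inverts all maps of the block and is non-empty at $Z$. This gives the second assertion. Two cores in one block thus map to each other by maps in $T$, and both composites are equivalences.
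\end{proof}

\begin{definition}\label{def rigid}
A \emph{rigid class over $Z$} is a full subcategory $\X$ of the category of spaces over $Z$, closed under equivalences, such that:
\begin{enumerate}
\item[(R1)] $\X$ contains $\mathrm{id}_Z$ and is closed under contractible colimits;
\item[(R2)] for every $f:X\ra Z$ in $\X$, composition with $f$ is an equivalence from $\aut(Z)$ onto the space $\X(X)$ of all maps $X\ra Z$ that belong to $\X$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm core}
{\rm(1)} Every block generated by a set has a core.

{\rm(2)} The blocks with core $Z$ correspond bijectively to the rigid classes over $Z$. A block corresponds to the class $\X$ of its maps with range $Z$. A map $g:X\ra Y$ lies in the block if and only if $f$ and $fg$ lie in $\X$ for some $f:Y\ra Z$.
\end{theorem}

\begin{proof}
(1) For a space $Z$, let $T_Z\subset T$ be the class of maps inverted by $T(-,Z)$. We claim that $T_Z$ is a transition class. It contains the equivalences and satisfies (P5). If $F$ is a contractible $T_Z$-diagram, then by Proposition~\ref{prop contractible} the space $T(\colim F,Z)$ is the limit of a contractible diagram of equivalences. So the legs of $F$ are in $T_Z$, and the claim follows from Theorem~\ref{thm puppe}.

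Let $U$ generate the block. It suffices to find $Z$ in the block with $U\subset T_Z$. Indeed $T_Z$ then contains all maps of the block, and $T(-,Z)$ is empty on the other blocks.

The maps $\nabla^nu$, for $u\in U$ and $n\geq0$, form a set $\Sigma\subset T$. Choose a regular cardinal $\kappa$ such that their domains are $\kappa$-compact. We run the small object argument, but attach cells only along maps in $T$. Start with any $X_0$ in the block. Let $X_{\alpha+1}$ be the colimit of the diagram formed by $X_\alpha$ and one span $X_\alpha\la A\ra B$ for each $A\ra B$ in $\Sigma$ and each component of $T(A,X_\alpha)$. This is a contractible $T$-diagram. Take colimits at limit ordinals, and put $Z=X_\kappa$. By induction all maps $X_\alpha\ra X_\beta$ are in $T$.

Let $A\ra B$ be in $\Sigma$ and $A\ra Z$ in $T$. The latter map factors through some $X_\alpha$ with $\alpha<\kappa$, and $A\ra X_\alpha$ is in $T$ by (P5). It therefore extends to a map $B\ra X_{\alpha+1}\ra Z$ in $T$. So $T(B,Z)\ra T(A,Z)$ is surjective on components. By Proposition~\ref{prop contractible} and \ref{pt whitehead}, the functor $T(-,Z)$ inverts $U$.

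(2) Suppose that a block has core $Z$, and let $\X$ consist of its maps to $Z$. By (P5) any map over $Z$ between members of $\X$ is in $T$. So (R1) follows from Proposition~\ref{prop contractible}, while (R2) is Lemma~\ref{lemma core}. The stated description of the block follows from (P1) and (P5).

Conversely, let $\X$ be rigid. Let $\B$ consist of the maps $g:X\ra Y$ such that $f,fg\in\X$ for some $f:Y\ra Z$. By (R2), we then have $fg\in\X$ for every $f\in\X(Y)$, and $g^*:\X(Y)\ra\X(X)$ is an equivalence. It follows that $\B$ satisfies (P1) and (P5). It contains the equivalences between domains of members of $\X$.

Let $F$ be a contractible $\B$-diagram. Then $\lim_i\X(F(i))$ is non-empty, since it is the limit of a contractible diagram of equivalences between non-empty spaces. A point of it lifts $F$ to a diagram in $\X$. By (R1) the resulting map $\colim F\ra Z$ is in $\X$, so the legs of $F$ are in $\B$. Hence $\B$, together with all equivalences, is a transition class. The maps $X\ra Z$ in $\B$ are exactly those in $\X$. So $\B$ is a block with core $Z$, and the two constructions are inverse to each other.
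\end{proof}

\begin{corollary}\label{cor families}
Let $\B$ be a block with core $Z$, and $I$ a small $\infty$-category. The diagrams $I\ra\B$, up to zigzags of natural transformations in $\B$, correspond bijectively to the homotopy classes of maps $|I|\ra B\aut(Z)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma core}, the full subcategory of $\B$ on $Z$ is $B\aut(Z)$, and it is reflective. The adjunction passes to categories of $I$-diagrams, and so induces a bijection on their connected components.
\end{proof}

If $T$ is the class of $L_u$-equivalences, then every $L_u$-local space is a core. The reflection above is then $L_u$, and applying it to a diagram is fiberwise localization. In general, cores give a fiberwise operation that is natural only for maps in $T$.

\section{Two out of three}\label{sec two}

We first identify the classes with property (C). Recall that a class with properties (A), (B), and (C) is called \emph{strongly saturated}. The strongly saturated classes generated by a set are the classes of $L_u$-equivalences \cite[Proposition~5.5.4.15]{HTT}.

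\begin{proposition}\label{prop bousfield}
A class of maps is a transition class with property {\rm(C)} if and only if it is strongly saturated.
\end{proposition}

\begin{proof}
A strongly saturated class is a transition class by Corollary~\ref{cor saturated}. Conversely, a transition class with (C) is closed under push-out along arbitrary maps. Suppose that it contains $f:A\ra B$ and $gf:A\ra C$. Then $g$ is the composite $B\ra B\amalg_AC\ra C$ of a push-out of $gf$ and a push-out of $\nabla f$. Together with (P1) and (P5), this proves (B).
\end{proof}

Without (C), push-outs along arbitrary maps are not available. The next lemma replaces them by push-outs along families of maps in $T$.

\begin{lemma}\label{lemma family}
Let $T$ be a Puppe class. Let $a:K\times X\ra Y$ and $b:K\times X\ra Y'$ be maps such that $a(k,-)$ and $b(k,-)$ are in $T$ for all $k\in K$. Let $W$ be the push-out of
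\[
K\times Y\xleftarrow{\ (\mathrm{pr}_K,\,a)\ }K\times X\xrightarrow{\ b\ }Y' .
\]
Then $Y'\ra W$ and all maps $\{k\}\times Y\ra W$ are in $T$. A map out of $W$ is in $T$ if its composites with all these maps are.
\end{lemma}

\begin{proof}
The Grothendieck construction of the span $K=K\ra *$ is contractible. The maps $a$ and $b$ define a $T$-diagram on it, with values $Y$, $X$, and $Y'$ on its three pieces. The colimit is $W$. Apply Proposition~\ref{prop contractible}.
\end{proof}

\begin{lemma}\label{lemma point}
Let $Q$ be connected. A Puppe class that contains $*\ra Q$ contains $Q\ra *$.
\end{lemma}

\begin{proof}
Call the class $T$. As $Q$ is connected, all maps $*\ra Q$ are in $T$. Apply Lemma~\ref{lemma family} with $X=*$, $K=Y=Y'=Q$, and $a=b=\mathrm{id}_Q$. Then $W=Q\times Q$, and $Y'\ra W$ is the diagonal. The second projection restricts to the identity on the diagonal and on each $\{q\}\times Q$, so it is in $T$. Composing with the symmetry of $Q\times Q$, we see that the first projection is in $T$ too. Its composite with $\{q\}\times Q\ra Q\times Q$ is a constant self-map $c$ of $Q$, so $c\in T$. The colimit of the chain $Q\xrightarrow{c}Q\xrightarrow{c}\cdots$ is a point. We conclude by (P4).
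\end{proof}

\begin{theorem}\label{thm hspace}
Let $T$ be a Puppe class, and let $f:X\ra Y$ and $g:Y\ra Z$ be maps of connected spaces, with $Z$ an $H$-space. If $f$ and $gf$ are in $T$, then so is $g$.
\end{theorem}

\begin{proof}
Since $Z$ is connected, its left and right translations are equivalences. Apply Lemma~\ref{lemma family} with $K=Y'=Z$, $a(z,x)=f(x)$, and $b(z,x)=z\cdot gf(x)$. The equivalences
\[
(z,y)\mapsto(z\cdot g(y),y),\qquad (z,x)\mapsto(z\cdot gf(x),x)
\]
identify the span of that lemma with the product of $Z$ and $Y\la X\ra *$. Hence $W\simeq Z\times Q$, where $Q$ is the cofiber of $f$, a connected space. Taking for $k$ the unit of $Z$, we obtain two maps in $T$:
\[
Z\times *\ra Z\times Q,\qquad Y\ra Z\times Q,\quad y\mapsto(g(y),[y]).
\]
The functor $Z\times-$ preserves colimits. So by Theorem~\ref{thm puppe} the maps $u$ with $\mathrm{id}_Z\times u\in T$ form a Puppe class. This class contains $*\ra Q$, and hence $Q\ra *$ by Lemma~\ref{lemma point}. Thus the projection $Z\times Q\ra Z$ is in $T$. Its composite with the second map above is $g$.
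\end{proof}

\begin{corollary}\label{cor hcore}
Property {\rm(B)} holds in every block of connected spaces whose core is an $H$-space.
\end{corollary}

\begin{proof}
Let $f$ and $gf$ lie in the block, and let $p\in T$ be a map from the range of $g$ to the core. Then $pg\in T$ by Theorem~\ref{thm hspace}, and $g\in T$ by (P5).
\end{proof}

A \emph{closed class} \cite{DF,Cha} is a class of connected spaces that contains the point and is closed under equivalences and pointed colimits.

\begin{corollary}\label{cor closed}
The blocks that contain the point and consist of connected spaces are exactly the full subcategories of $\Spaces$ spanned by closed classes.
\end{corollary}

\begin{proof}
Given such a block, let $\K$ be the class of spaces $X$ for which $X\ra *$ is in $T$. For a map $X\ra Y$ of the block, $X\in\K$ if and only if $Y\in\K$. This follows from (P1) and Theorem~\ref{thm hspace} with $Z=*$. So $\K$ is the class of objects of the block, and by (P5) all maps between them are in $T$. It is closed under contractible colimits. A pointed colimit is a contractible one, as we see by adding an initial object with value $*$ to the diagram.

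Conversely, take all maps between the members of a closed class, together with all equivalences. Conditions (P1) and (P5) are clear. So are (P2)--(P4), since spans and chains of connected spaces can be given base points.
\end{proof}

\begin{example}\label{ex notC}
The maps between simply connected spaces, together with the equivalences, form a transition class. It contains $S^2\ra *$, but not the coproduct of two copies of this map. So (C) fails.
\end{example}

\section{Exotic classes}\label{sec exotic}

We now construct blocks that come neither from localizations nor from closed classes. The first example shows that a core need not be local, even when (B) holds.

\begin{example}
Let $M=\Z/4\oplus\Z/8$, let $N\subset M$ be the subgroup of elements killed by $2$, and let $A=M/N$. Fix $n\geq2$, and consider the $(n-1)$-connected spaces whose $n$-th homotopy group is isomorphic to $M$ or $A$. Let $T$ consist of all equivalences and of the maps between such spaces that induce on $\pi_n$ either an isomorphism or a map isomorphic to $M\ra A$.

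On $(n-1)$-connected spaces $\pi_n$ preserves colimits of spans and chains. Since $N$ is characteristic in $M$, conditions (P1)--(P4) follow. Condition (P5) holds because $N\subset2M$, so that a homomorphism to $M$ is surjective as soon as its composite with $M\ra A$ is. The core of this block is $K(A,n)$, and (B) holds by Corollary~\ref{cor hcore}. But $\Hom(A,A)$ has $32$ elements and $\Hom(M,A)$ has $64$. So no localization functor inverts $K(M,n)\ra K(A,n)$ and leaves $K(A,n)$ unchanged.
\end{example}

\begin{point}\label{pt groups}
Let $H$ be a finite group with trivial center, all of whose automorphisms are inner. Let $\G$ be a class of pairwise non-isomorphic groups, each containing $H$ as a proper subgroup. Assume that every $G\in\G$ satisfies:
\begin{enumerate}
\item[(G1)] $H$ is its own normalizer in $G$, and every subgroup of $G$ isomorphic to $H$ is conjugate to $H$;
\item[(G2)] every automorphism of $G$ is inner;
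\item[(G3)] $G$ fixes a vertex whenever it acts without inversions on a tree with edge stabilizers of order at most $|H|$.
\end{enumerate}
A \emph{labelled set} is a set $S$ with a function $s\mapsto G_s\in\G$. Let $\Gamma_S$ be the amalgamated product of the groups $G_s$ along $H$, with $\Gamma_\emptyset=H$. A label preserving map $u:S\ra S'$ induces $\Gamma_u:\Gamma_S\ra\Gamma_{S'}$. Call a homomorphism $\Gamma_S\ra\Gamma_{S'}$ \emph{admissible} if it is injective on $H$ and maps each $G_s$ isomorphically onto a conjugate of some $G_{s'}$.
\end{point}

\begin{lemma}\label{lemma admissible}
{\rm(1)} The centralizer of $H$ in $\Gamma_S$ is trivial.

{\rm(2)} A homomorphism is admissible if and only if it is conjugate to some $\Gamma_u$, and then $u$ is unique.

{\rm(3)} Isomorphisms are admissible. If $\psi$ and $\psi\phi$ are admissible, then so is $\phi$.
\end{lemma}

\begin{proof}
The group $\Gamma_S$ acts on its Bass--Serre tree \cite{Serre}. The vertices are the cosets $\gamma H$ and $\gamma G_s$, and $\gamma H$ is joined to $\gamma G_s$ for each $s\in S$. Edge stabilizers are conjugate to $H$. So a subgroup of order larger than $|H|$ fixes at most one vertex.

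Let $v$ and $v_s$ be the vertices given by the trivial cosets. The neighbors of $v$ are the $v_s$. The neighbors of $v_s$ are the $gH$ with $g\in G_s$, and by (G1) the only one fixed by $H$ is $v$. As fixed sets are connected, $H$ fixes only $v$ and the $v_s$. The centralizer of $H$ must then fix $v$, so it is the center of $H$. This proves (1).

Let $\phi:\Gamma_S\ra\Gamma_{S'}$ be admissible. The finite group $\phi(H)$ fixes a vertex, so by (G1) it is conjugate to $H$. Since the automorphisms of $H$ are inner, we may conjugate $\phi$ to be the identity on $H$. Then $\phi(G_s)$ is the stabilizer of a vertex fixed by $H$. Hence it equals $G_{s'}$ for some $s'$, which has the same label as $s$. By (G2) and (1), an automorphism of $G_s$ that fixes $H$ pointwise is trivial. So $\phi=\Gamma_u$, where $u(s)=s'$. The converse is clear, and uniqueness follows from (1). This proves (2).

In both cases of (3), the homomorphism $\phi$ in question is injective on $H$ and on each $G_s$. By (G3), and because $|G_s|>|H|$, the group $\phi(G_s)$ lies in a conjugate $G'$ of some $G_{s'}$. We must show that $\phi(G_s)=G'$. If $\phi$ is an isomorphism, then $\phi^{-1}(G')$ fixes a vertex by (G3). It contains $G_s$, so this vertex is $v_s$, and $\phi^{-1}(G')=G_s$. If $\psi$ and $\psi\phi$ are admissible, then $\psi\phi(G_s)\subset\psi(G')$ are both vertex stabilizers of order larger than $|H|$, so they are equal. As $\psi$ is injective on $G'$, we get $\phi(G_s)=G'$.
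\end{proof}

\begin{theorem}\label{thm groups}
Let $T_\G$ consist of all equivalences and of the maps between connected spaces that induce, on fundamental groups, a homomorphism isomorphic to an admissible one. Then $T_\G$ is a transition class.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma admissible}, the condition does not depend on base points or on the identification of the fundamental groups with groups $\Gamma_S$, and (P1) and (P5) hold. The component of $\Gamma_u$ in $\map(B\Gamma_S,B\Gamma_{S'})$ is the classifying space of the centralizer of its image, and so is contractible. Therefore $S\mapsto B\Gamma_S$ is an equivalence from the category of labelled sets onto the subcategory of $1$-types formed by the spaces $B\Gamma_S$ and the admissible maps.

As a functor to $1$-types, $S\mapsto B\Gamma_S$ preserves contractible colimits. Indeed, $S\mapsto\Gamma_S$ preserves all colimits as a functor to groups under $H$. The functor $B$ from groups to pointed $1$-types is left adjoint to $\pi_1$. Forgetting the map from $H$, or the base point, preserves contractible colimits.

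Now let $F$ be a contractible $T_\G$-diagram that does not consist of equivalences. Then all its values are connected, with fundamental groups of the form $\Gamma_S$. By the first paragraph its $1$-truncation lifts to a diagram of labelled sets. Let $S$ be the colimit of this lift. Truncation preserves colimits, so the $1$-truncation of $\colim F$ is $B\Gamma_S$, and the legs induce admissible homomorphisms. We conclude by Theorem~\ref{thm puppe}.
\end{proof}

\begin{corollary}\label{cor notB}
There is a transition class that contains $B\Sigma_3\ra B\Sigma_4$, but not its retraction $B\Sigma_4\ra B\Sigma_3$. In particular {\rm(B)} fails.
\end{corollary}

\begin{proof}
Take $H=\Sigma_3$ and $\G=\{\Sigma_4\}$. Both groups have trivial center and only inner automorphisms. The subgroups of $\Sigma_4$ isomorphic to $\Sigma_3$ are the point stabilizers, which gives (G1). Condition (G3) holds for every finite group. The inclusion is admissible. The retraction, whose kernel is the Klein four-group, is not.
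\end{proof}

Viewing these spaces as maps to a point, we see that the ``extended two out of three'' condition discussed in \cite[Section~9]{CPS} does not follow from the axioms of a distinguished class either.

\begin{corollary}\label{cor nocore}
There is a transition class with a block that has no core.
\end{corollary}

\begin{proof}
Every field is contained in a field without non-trivial automorphisms \cite{DG}. So there are infinite fields $K$ of characteristic $3$ with this property, of arbitrarily large cardinality. Let $H=\PGL_2(\F_3)\cong\Sigma_4$, and let $\G$ consist of the groups $G=\PGL_2(K)$, with one such field for each cardinality that occurs. We check the conditions of \ref{pt groups}.

An element of order $3$ in $G$ is unipotent and has exactly one fixed point on the projective line over $K$. Two such elements with the same fixed point commute. So the four Sylow $3$-subgroups of a subgroup $H'\cong\Sigma_4$ fix four distinct points, which $H'$ permutes as the full symmetric group. After conjugation three of them are $\infty$, $0$, and $1$. An element of order $3$ that fixes $\infty$ and sends $0$ to $1$ is $z\mapsto z+1$, so the fourth point is $2$. The stabilizer of $\{\infty,0,1,2\}$ in $G$ is $H$. Hence $H'=H$. The normalizer of $H$ also permutes these four points. This proves (G1).

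By the theorem of Schreier and van der Waerden, every automorphism of $\PGL_2(K)$ is the composite of an inner one and one induced by an automorphism of $K$ \cite[Chapter~IV]{Die}. This gives (G2).

For (G3), choose a finite group of translations of order larger than $24$. It fixes exactly one vertex of the tree. The abelian group of all translations then fixes this vertex and no other. So its normalizer, the upper triangular subgroup, fixes it too. Likewise the lower triangular subgroup fixes a vertex. These two subgroups have infinite intersection, so the two vertices coincide. As the subgroups generate $G$, condition (G3) holds.

All the spaces $BG$ with $G\in\G$ lie in the block of $BH$ for the class $T_\G$. By Lemma~\ref{lemma core}, the fundamental group of a core would contain a copy of each $G\in\G$. This is impossible for cardinality reasons.
\end{proof}

The hypothesis in Theorem~\ref{thm core}(1) is therefore needed, whatever large cardinals exist. In contrast, Bousfield localization exists with respect to every class of maps if Vop\v{e}nka's principle holds \cite{CSS}.

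Theorem~\ref{thm answers} is now proved: part (1) is Proposition~\ref{prop bousfield} and Example~\ref{ex notC}, part (2) is Theorem~\ref{thm hspace}, and parts (3) and (4) are Corollaries~\ref{cor notB} and~\ref{cor nocore}.

\section{Concluding remark}

Our counterexample to (B) depends on non-abelian fundamental groups, while Theorem~\ref{thm hspace} excludes counterexamples that end in a connected $H$-space. We have not decided what happens in between.

\begin{question}
Let $T$ be a transition class, and let $f$ and $g$ be composable maps of simply connected spaces. If $f$ and $gf$ are in $T$, must $g$ be in $T$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABFJ}
M.~Anel, G.~Biedermann, E.~Finster, and A.~Joyal.
A generalized Blakers--Massey theorem.
{\em J. Topol.}, 13:1521--1553, 2020.

\bibitem{Bou}
A.~K. Bousfield.
Constructions of factorization systems in categories.
{\em J. Pure Appl. Algebra}, 9:207--220, 1976/77.

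\bibitem{CSS}
C.~Casacuberta, D.~Scevenels, and J.~H. Smith.
Implications of large-cardinal principles in homotopical localization.
{\em Adv. Math.}, 197:120--139, 2005.

\bibitem{Cha}
W.~Chach\'olski.
Closed classes.
In {\em Algebraic topology: new trends in localization and periodicity}, Progr. Math. 136, pages 95--118. Birkh\"auser, 1996.

\bibitem{CPS}
W.~Chach\'olski, W.~Pitsch, and J.~Scherer.
Homotopy pull-back squares up to localization.
arXiv:math/0501250, 2005.

\bibitem{Die}
J.~Dieudonn\'e.
{\em La g\'eom\'etrie des groupes classiques}.
Third edition, Springer, 1971.

\bibitem{DF}
E.~Dror~Farjoun.
{\em Cellular spaces, null spaces and homotopy localization}.
Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{DG}
M.~Dugas and R.~G\"obel.
All infinite groups are Galois groups over any field.
{\em Trans. Amer. Math. Soc.}, 304:355--384, 1987.

\bibitem{HTT}
J.~Lurie.
{\em Higher topos theory}.
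Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{MS}
D.~McDuff and G.~Segal.
Homology fibrations and the ``group-completion'' theorem.
{\em Invent. Math.}, 31:279--284, 1975/76.

\bibitem{MP}
J.~Miller and M.~Palmer.
A twisted homology fibration criterion and the twisted group-completion theorem.
{\em Q. J. Math.}, 66:265--284, 2015.

\bibitem{MN}
I.~Moerdijk and J.~Nuiten.
An extension of Quillen's Theorem B.
{\em Algebr. Geom. Topol.}, 20:1769--1794, 2020.

\bibitem{Pare}
R.~Par\'e.
Simply connected limits.
{\em Canad. J. Math.}, 42:731--746, 1990.

\bibitem{Puppe}
V.~Puppe.
A remark on ``homotopy fibrations''.
{\em Manuscripta Math.}, 12:113--120, 1974.

\bibitem{Quillen}
D.~Quillen.
Higher algebraic $K$-theory I.
In Lecture Notes in Math. 341, pages 85--147. Springer, 1973.

\bibitem{RW}
O.~Randal-Williams.
`Group-completion', local coefficient systems and perfection.
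{\em Q. J. Math.}, 64:795--803, 2013.

\bibitem{Serre}
J.-P. Serre.
{\em Trees}.
Springer, 1980.

\bibitem{Vok}
L.~Vok\v{r}\'inek.
Fibrations up to an equivalence, homotopy colimits and pullbacks.
arXiv:1001.2056, 2010.

\end{thebibliography}

\end{document}
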